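\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1.}\ }
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks
\title[Sharp $L^2$ stability for Burgers--Hilbert]{Sharp $L^2$ stability and uniqueness for arbitrary entropy solutions to Burgers--Hilbert}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that for every datum in $L^2(\R)$, the Burgers--Hilbert equation $u_t+(\frac{u^2}{2})_x=\mathbf H[u]$ has exactly one solution in $L^\infty_tL^2_x\cap L^4_{\rm loc}$ satisfying a single entropy inequality. Any two such solutions obey
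\[
\nm{u(t)-v(t)}_{L^2}^2\le C_T\big(\nm{u^0}_{L^2}+\nm{v^0}_{L^2}\big)\nm{u^0-v^0}_{L^2},\qquad 0\le t\le T .
\]
The exponent is optimal and does not deteriorate with time. No shift, trace condition or piecewise smoothness is needed, and the result extends to uniformly convex fluxes and odd Calder\'on--Zygmund kernels. We also improve the H\"older estimate up to a shift of Krupa and Vasseur to a Lipschitz estimate, and remove their strong trace assumption.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study the balance law
\begin{equation}\label{system}
\partial_tu+\partial_xA(u)=G(u(\cdot,t)),\qquad u(\cdot,0)=u^0\in L^2(\R),
\end{equation}
for $x\in\R$ and $0<t<T$. The source $G:L^2(\R)\to L^2(\R)$ is a Lipschitz map commuting with translations. We fix one entropy $\eta$, with entropy flux $q$ given by $q'=A'\eta'$, and assume that for some $\kappa\ge1$,
\begin{equation}\label{convex}
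A\in C^3(\R),\qquad \eta\in C^2(\R),\qquad \kappa^{-1}\le A''\le\kappa,\qquad \kappa^{-1}\le\eta''\le\kappa .
\end{equation}
For bounded solutions this only asks that $A'',\eta''>0$, since $A$ and $\eta$ can be modified outside the range of the solutions. We write $u(t)=u(\cdot,t)$ and $\nm{\cdot}=\nm{\cdot}_{L^2(\R)}$, and we use the relative quantities
\[
f(a|b)=f(a)-f(b)-f'(b)(a-b),\qquad q(a;b)=q(a)-q(b)-\eta'(b)(A(a)-A(b)).
\]

\begin{definition}\label{def}
Let $g\in L^\infty(0,T;L^2(\R))$. A function $u\in L^\infty(0,T;L^2(\R))\cap L^4_{\rm loc}(\R\times(0,T))$ is an \emph{entropy solution with source $g$} if $t\mapsto u(t)$ is weakly continuous on $[0,T]$, $u(0)=u^0$, and
\[
\partial_tu+\partial_xA(u)=g,\qquad \partial_t\eta(u)+\partial_xq(u)\le\eta'(u)g\qquad\text{in }\mathcal D'(\R\times(0,T)).
\]
It is an \emph{entropy solution to \eqref{system}} if this holds with $g=G(u)$.
\end{definition}

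The model case is the Burgers--Hilbert equation of Biello and Hunter \cite{BH}, in which $A(u)=u^2/2$ and $G=\mathbf H$ is the Hilbert transform. More generally, we consider
\begin{equation}\label{kernel}
G(u)={\rm p.v.}\,K*u,\qquad K\in C^1(\R\setminus\{0\})\text{ odd},\qquad |K(x)|\le\frac{\kappa}{|x|},\qquad |K'(x)|\le\frac{\kappa}{x^2}.
\end{equation}
Such an operator and its truncations have norm at most $C\kappa$ on $L^2$, and the truncations converge strongly \cite[Chapter II]{St}. The difficulty is that the conservation law is contractive in $L^1$, where $G$ is unbounded.

Bressan and Nguyen \cite{BN} constructed global solutions to Burgers--Hilbert for $L^2$ data, entropic for all the Kruzhkov entropies. They proved uniqueness for periodic solutions of bounded variation. Ftaka and Nguyen \cite{FN} extended these results to other fluxes and kernels. Bressan and Zhang \cite{BZ} constructed, for short times, solutions with one shock along a curve $\bar h$:
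\begin{equation}\label{BZform}
\bar u(x,t)=\varphi(x-\bar h(t))+\bar w(x-\bar h(t),t).
\end{equation}
Here $\varphi$ is compactly supported, smooth away from $0$ and equal to $\frac2\pi|x|\ln|x|$ near $0$. The remainder $\bar w(t)$ is bounded in $H^2(\R\setminus\{0\})$, and $\bar w(0)$ is any function in this space with a downward jump. See \cite{BGGN,BFNS} for further piecewise regular solutions.

Krupa and Vasseur \cite[Theorem 1.2]{KV} compared a solution of the form \eqref{BZform} with a bounded solution $u$ that satisfies one entropy inequality and has strong traces. They found a shift $X$ such that
\begin{equation}\label{KVest}
\nm{u(t)-\bar u(\cdot+X(t),t)}^2\le C\big(E_0^{1/\gamma}+E_0^{\rho}\big),\qquad E_0=\nm{u^0-\bar u^0}^2 ,
\end{equation}
with a similar bound on $\int_0^T\dot X^2$. Their proof gives $\gamma=4$ for short times, and a $\gamma$ which grows without bound with $T$.

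Recently De Nitti \cite{DN} proved the uniqueness of $L^2$-continuous entropy solutions to Burgers--Hilbert, on the line and on the torus. He combines a Kato inequality with logarithmic estimates for $\mathbf H$ and Osgood's lemma. This is the closest earlier result for general data. Used quantitatively, a logarithmic Osgood inequality gives a H\"older exponent of order $e^{-Ct}$, so again the exponent is lost as time goes on.

Our main result is that there is no such loss, for any pair of solutions.

\begin{theorem}[Main theorem -- sharp $L^2$ stability for arbitrary entropy solutions]\label{main}
Assume \eqref{convex} and \eqref{kernel}, and fix $T>0$. There is a constant $C$, depending only on $\kappa$ and $T$, for which the following hold.
\begin{enumerate}
\item[(i)] For each $u^0\in L^2(\R)$ there is exactly one entropy solution $u$ to \eqref{system}. It is entropic for every convex entropy, and $\nm{u(t)}\le\nm{u^0}$.
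\item[(ii)] Any two entropy solutions satisfy, for $0\le t\le T$,
\begin{equation}\label{mainest}
\nm{u(t)-v(t)}^2\le C\big(\nm{u^0}+\nm{v^0}\big)\nm{u^0-v^0}.
\end{equation}
\item[(iii)] For $0<t\le T$ and almost all $x<y$,
\begin{equation}\label{oleinik}
u(y,t)-u(x,t)\le C\,\frac{y-x}{t}\Big(1+\ln_+\frac{(t\nm{u^0})^{2/3}}{y-x}\Big)^2 .
\end{equation}
\end{enumerate}
For Burgers--Hilbert, the exponent in \eqref{mainest} is optimal: there are $t\in(0,T]$, $c>0$ and entropy solutions $u,v_n$ with $0<\nm{u^0-v_n^0}\to0$ and $\nm{u(t)-v_n(t)}^2\ge c\nm{u^0-v^0_n}$.
\end{theorem}

Thus \eqref{KVest} holds with $\gamma=2$ and $X\equiv0$ for all pairs of solutions and on every time interval. If one solution is piecewise smooth and a shift is allowed, we obtain $\gamma=\rho=1$, for a general source.

\begin{theorem}[Lipschitz stability up to a shift]\label{shift}
Assume \eqref{convex}, and let $G:L^2(\R)\to L^2(\R)$ be Lipschitz and translation invariant. Let $u$ be a bounded entropy solution to \eqref{system}, and let $\bar u$ be a weakly continuous weak solution with datum $\bar u^0$. Assume that there are a Lipschitz curve $\bar h$ and $B,\delta>0$ such that for all $t\in[0,T]$,
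\begin{gather*}
\nm{\bar u(t)}_{H^1(\R\setminus\{\bar h(t)\})}\le B,\qquad \bar u(\bar h(t)-,t)-\bar u(\bar h(t)+,t)\ge\delta,\\
\partial_x\bar u(x,t)\ge-B\big(1+|x-\bar h(t)|^{-1/2}\big)\quad\text{for a.e. }x.
\end{gather*}
Then there is a generalized characteristic $h$ of $u$, with $h(0)=\bar h(0)$, such that $X=\bar h-h$ satisfies
\[
\nm{u(t)-\bar u(\cdot+X(t),t)}^2+\int_0^t\dot X^2\,ds\le C\nm{u^0-\bar u^0}^2,\qquad 0\le t\le T .
\]
The constant depends on $T,\kappa,B,\delta,{\rm Lip}[G],\nm{u^0}$ and $\nm{u}_{L^\infty}$.
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item Solutions of the form \eqref{BZform} with jump at least $\delta$ satisfy the hypotheses of Theorem \ref{shift}. The strong trace assumption of \cite{KV} is gone. So is their requirement that $\eta$ be quadratic or that $G$ be bounded on $L^\infty$.
\item Without a source, the sufficiency of one entropy is due to Panov \cite{Pa}; see also \cite{DOW,KV0,CC}. The condition $u\in L^4_{\rm loc}$ is the one used by De Lellis, Otto and Westdickenberg \cite{DOW} for the Burgers equation. We do not know whether it can be weakened.
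\item The solutions \eqref{BZform} show that at least one logarithm is needed in \eqref{oleinik}. We do not decide whether the second is needed, nor whether $u(t)\in BV_{\rm loc}$. For one-sided H\"older estimates for related equations, see \cite{MX}.
\end{itemize}
\end{remark}

The proof of Theorem \ref{main} works with the primitive of $u$, which solves a Hamilton--Jacobi equation. Its characteristics minimize an action. Comparing a minimizer with nearby paths, in the spirit of Mather's crossing lemma \cite{Ma}, gives two-sided control of $u$ near any characteristic that has not yet entered a shock. With this control, the primitive of a linearized perturbation stays H\"older continuous with respect to a distance between backward characteristics.

The H\"older exponent decreases in time, as in the losing estimates of Bahouri and Chemin \cite{BC}, but the bound remains \emph{linear} in the perturbation. Any positive exponent is enough: by \eqref{oleinik}, solutions have finite $\beta$-variation for every $\beta>1$, and Young's inequality \cite{Yo} then gives \eqref{mainest}. Pairing the stability of primitives with a one-sided bound is an idea from the ${\rm Lip}'$ theory of Nessyahu and Tadmor \cite{NT}.

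Section \ref{tech} contains the variational formula and part (i). Section \ref{struct} contains the estimates near a characteristic. Theorems \ref{main} and \ref{shift} are proved in Sections \ref{proofmain} and \ref{proofshift}. Two routine proofs are left to the appendix.

\section{Technical Lemmas}\label{tech}

Replacing $x$ by $x-A'(0)t$, we assume $A(0)=A'(0)=0$. The Legendre transform $L$ of $A$ then satisfies $L(0)=L'(0)=0$ and $\kappa^{-1}\le L''\le\kappa$.

Let $u$ be an entropy solution with source $g$. In this section $N$ is a bound for $\nm{u(t)}$ and $\nm{g(t)}$, and $C$ depends on $\kappa,N,T$. Let $P$ satisfy $P_x=g$, with $P(0,\cdot)$ bounded. Then $u$ has a \emph{potential} $U$, unique up to a constant, with
\[
U_x=u,\qquad U_t+A(u)=P .
\]
Both $U$ and $P$ are $\frac12$-H\"older in $x$, with constant $N$. Averaging the equation over an interval of length $|t-s|^{2/3}$ gives
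\begin{equation}\label{timemod}
\Big|U(x,t)-U(x,s)-\int_s^tP(x,\sigma)\,d\sigma\Big|\le C|t-s|^{1/3}.
\end{equation}
The action of an $H^1$ path is $\mathcal S_a^b(\gamma)=\int_a^b[L(\dot\gamma)+P(\gamma(s),s)]\,ds$.

\begin{lemma}[One entropy gives the variational formula]\label{var}
Every $H^1$ path satisfies
\begin{equation}\label{sub}
U(\gamma(b),b)-U(\gamma(a),a)\le\mathcal S_a^b(\gamma),\qquad 0\le a<b\le T.
\end{equation}
For each $(x,t)$ there is a path on $[0,t]$, ending at $x$, for which equality holds on every subinterval. Any such path satisfies $|\gamma-x|\le C$.
\end{lemma}

We call these paths \emph{characteristics}. The sign in \eqref{cheb} below is the commutator inequality behind \cite{DOW,CC}. Here it is used quantitatively, to absorb the source.

\begin{proof}
\step1 Mollify in $x$. By Jensen's inequality, $U^\epsilon_t+A(U^\epsilon_x)\le P^\epsilon$. Hence $\frac{d}{ds}U^\epsilon(\gamma,s)\le L(\dot\gamma)+P^\epsilon(\gamma,s)$, and \eqref{sub} follows.

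\step2 Fix $(x_0,t_1)$. Subtracting functions of time from $U$ and $P$, assume $P(x_0,\cdot)=0$. For $s<t_1$ put
\[
\Phi(x,s)=-(t_1-s)L\Big(\frac{x_0-x}{t_1-s}\Big),\qquad \phi=\Phi_x,\qquad m(s)=\min_x\,(U-\Phi)(x,s).
\]
Then $\Phi_s+A(\phi)=0$ and $|\phi_x|\le\kappa/(t_1-s)$. Let $s_0=t_1-\tau>0$ and $s_1=t_1-\tau/2$. We claim that
\begin{equation}\label{onestep}
m(s_1)\ge m(s_0)-C\tau^{4/3}.
\end{equation}

We have $m(s_0)\le U(x_0,s_0)$ and $-\Phi\ge|x-x_0|^2/(2\kappa\tau)$ on $[s_0,s_1]$. By \eqref{timemod} and the H\"older bound in $x$, the inequality $(U-\Phi)(x,s)\le m(s_0)$ with $s\in[s_0,s_1]$ therefore forces $|x-x_0|\le R:=C\tau^{2/3}$. Define
\[
Z=m(s_0)+\Phi-U-NR^{1/2}(s-s_0),\qquad \mu=\max_{\R\times[s_0,s_1]}Z_+ .
\]
Then $Z_+(\cdot,s_0)=0$, and $Z_+$ is supported in $|x-x_0|\le R$. On this set $Z_x=\phi-u$ and $Z_s\le A(u)-A(\phi)$. Since $\phi$ is a classical solution without source, the relative entropy inequality reads
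\[
\partial_s\eta(u|\phi)+\partial_xq(u;\phi)\le-\eta''(\phi)\phi_xA(u|\phi)+(\eta'(u)-\eta'(\phi))g .
\]
Locally, $Z_s$ and $\eta(u|\phi)$ are in $L^2$, $Z_x\in L^4$ and $q(u;\phi)\in L^{4/3}$. By mollification we may thus test with $Z_+$ times a cutoff in time. Put $f=\eta'-\eta'(\phi)$. Where $Z>0$,
\begin{equation}\label{cheb}
Z_s\,\eta(u|\phi)+Z_x\,q(u;\phi)\le\int_\phi^uA'\int_\phi^uf-(u-\phi)\int_\phi^uA'f\le0,
\end{equation}
by Chebyshev's inequality for the increasing functions $A'$ and $f$. So $Y(s)=\int Z_+\eta(u|\phi)\,dx$ satisfies $Y'\le CY/\tau+C(\mu Y)^{1/2}$ in distributions.

Also $Y(s_0+)=0$, because $Z_+\to0$ uniformly as $s\to s_0$. Gronwall's inequality gives $Y\le C\mu\tau^2$ almost everywhere. On the other hand, $\max_xZ_+^3\le CR\int Z_+Z_x^2\,dx\le CRY$. Hence $\mu^3\le CR\tau^2\mu$, that is, $\mu\le C\tau^{4/3}$. This proves \eqref{onestep}.

\step3 As $s\to t_1$, $m(s)\to U(x_0,t_1)$. Summing \eqref{onestep} dyadically gives $U(x_0,t_1)\ge m(t_1-\tau)-C\tau^{4/3}$ for $\tau<t_1$, and for $\tau=t_1$ by continuity. The minimum defining $m(t_1-\tau)$ is attained within distance $R$ of $x_0$, where $|P|\le C\tau^{1/3}$. So there is a segment on $[t_1-\tau,t_1]$, ending at $x_0$, for which \eqref{sub} is an equality up to $C\tau^{4/3}$. This statement does not depend on the normalization of $P$.

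Concatenating $n$ such segments, with $\tau=t/n$, and letting $n\to\infty$, we obtain
\[
U(x,t)=\inf_{\gamma(t)=x}\big\{U(\gamma(0),0)+\mathcal S_0^t(\gamma)\big\}.
\]
The infimum is attained, by the direct method. For a minimizer, comparison with the constant path shows that $D=\max|\gamma-x|$ satisfies $D^2\le CD^{1/2}$. Equality on subintervals follows from \eqref{sub}.
\end{proof}

In particular, let $(U,P)$ and $(\tilde U,\tilde P)$ come from two entropy solutions, and let $\gamma$ be a characteristic of $\tilde U$ ending at $(x,t)$. Then
\begin{equation}\label{compare}
(U-\tilde U)(x,t)\le(U-\tilde U)(\gamma(0),0)+\int_0^t(P-\tilde P)(\gamma(s),s)\,ds .
\end{equation}
Next, let $\gamma$ be a characteristic of $U$ ending at $(x,t)$, and let $\chi$ increase linearly from $0$ to $1$ on $[t-\tau,t]$. Applying \eqref{sub} to $\gamma\pm r\chi$ gives
\begin{multline}\label{second}
U(x+r,t)+U(x-r,t)-2U(x,t)\\
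\le\frac{\kappa r^2}{\tau}+\int_{t-\tau}^t\big[P(\gamma+r\chi,s)+P(\gamma-r\chi,s)-2P(\gamma,s)\big]ds .
\end{multline}

\begin{lemma}[From second differences to one-sided bounds]\label{semi}
Suppose that $f(z+r)+f(z-r)-2f(z)\le r\omega(r)$ for $|z-x|\le h$ and $0<r\le h/2$. Put $\Omega(h)=\sum_{k\ge1}\omega(2^{-k}h)$. If $f$ is differentiable at $x$, then
\[
\frac{f(x+h)-f(x)}{h}-\Omega(h)\le f'(x)\le\frac{f(x)-f(x-h)}{h}+\Omega(h).
\]
If this applies at both $x$ and $x+h$, then $f'(x+h)-f'(x)\le2\Omega(h)$.
\end{lemma}

\begin{proof}
Halving $h$ raises the left difference quotient by at most $\omega(h/2)$, and lowers the right one by at most the same amount. Iterate.
\end{proof}

\begin{lemma}[Regularity for a general source]\label{reg}
An entropy solution with source $g$ satisfies, for $t,h>0$ and almost all $x$,
\begin{equation}\label{rough}
|u(x,t)|\le Ct^{-1/3},\qquad u(x+h,t)-u(x,t)\le C(h/t+h^{1/4}).
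\end{equation}
It is entropic for every convex entropy, and $\nm{u(t)}\le\nm{u^0}+\int_0^t\nm{g}\,ds$.

Moreover, if $u_n$ are entropy solutions with a common bound $N$, and their potentials converge locally uniformly to a function $U$, then $u_n(t)\to U_x(t)$ almost everywhere for each $t>0$.
\end{lemma}

\begin{proof}
With $\tau=\min(t,r^{3/4})$, the right side of \eqref{second} is at most $C(r^2/t+r^{5/4})$. Lemma \ref{semi} gives the one-sided bound, and also the $L^\infty$ bound on taking $h=t^{2/3}$. It gives the last assertion by letting $n\to\infty$ and then $h\to0$.

Approximate $u^0$ in $L^2$, and $g$ in $L^1(0,T;L^2)$, by smooth compactly supported functions, keeping the sources bounded in $L^\infty(0,T;L^2)$. The corresponding Kruzhkov solutions \cite{Kr} satisfy all the entropy inequalities and the $L^2$ bound. By \eqref{compare}, their potentials converge locally uniformly to $U$. So the solutions converge to $u$ almost everywhere, and boundedly away from $t=0$. The inequalities pass to the limit.
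\end{proof}

The next lemma is the classical Privalov estimate. It is proved in the appendix.

\begin{lemma}[Pointwise singular integral estimate]\label{SI}
Let $K\in C^1_c(\R)$ satisfy \eqref{kernel}, let $Z$ be measurable and locally bounded, and let $d=|z_1-z_2|>0$. Suppose that $\omega$ is nondecreasing and that $|Z(z)-Z(z_i)|\le\omega(|z-z_i|)$ for $|z-z_i|\le3d$, $i=1,2$. Then
\[
|K*Z(z_1)-K*Z(z_2)|\le C\kappa\int_0^{3d}\frac{\omega(r)}{r}\,dr+C\kappa d\int_{|z-z_1|>2d}\frac{|Z(z)-Z(z_1)|}{|z-z_1|^2}\,dz ,
\]
where $C$ is an absolute constant.
\end{lemma}

For $K$ as in \eqref{kernel}, let $K_n(x)=K(x)\psi(x/n)(1-\psi(nx))$, where $\psi$ is a smooth even cutoff equal to $1$ near $0$. After enlarging $\kappa$ by a fixed factor, the kernels $K_n\in C_c^1(\R)$ satisfy \eqref{kernel}. Also $K_n*f\to G(f)$ in $L^2$ for every $f\in L^2$.

For the kernel $K_n$ and a datum in $C_c^\infty$, Kruzhkov's theorem and Picard iteration give an entropy solution in $C([0,T];L^1)\cap L^\infty$. Its $L^2$ norm does not increase, because $K_n$ is odd.

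\begin{lemma}[Existence, uniqueness and approximation]\label{exun}
Theorem \ref{main}(i) holds. Let $u_n$ be the solution with kernel $K_n$ and datum $u_n^0\in C_c^\infty$, where $u_n^0\to u^0$ in $L^2$. Then for each $t>0$, $u_n(t)\to u(t)$ almost everywhere and weakly in $L^2$.
\end{lemma}

The uniqueness proof is a version for potentials of the Osgood argument used in \cite{DN}.

\begin{proof}
Normalize $P_n(0,\cdot)=0$ and $U_n(0,0)=0$. The potentials $U_n$ are equicontinuous, so a subsequence converges locally uniformly. By Lemma \ref{reg}, the $u_n$ then converge to some $u$ almost everywhere, boundedly away from $t=0$, and weakly in $L^2$ at each time. Also $K_n*u_n\rightharpoonup G(u)$ in $L^2$. So $u$ is an entropy solution with the properties in (i). It remains to prove uniqueness, which also gives the convergence of the whole sequence.

Let $u,\tilde u$ be entropy solutions with the same datum, and normalize $Z=U-\tilde U$ so that $Z(\cdot,0)=0$. Put
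\[
[f]=\sup_{x,y}\frac{|f(x)-f(y)|}{(1+|x-y|)^{1/2}},\qquad m(t)=[Z(t)]\le2N .
\]
Characteristics move by at most $C$. So \eqref{compare}, used in both directions, gives $m(t)\le C\int_0^t[(P-\tilde P)(s)]\,ds$. The increments of $P-\tilde P$ are the limits of the increments of $K_n*Z$. Lemma \ref{SI}, with $\omega(r)=\min\{2Nr^{1/2},m(1+r)^{1/2}\}$, gives
\[
[P-\tilde P]\le Cm\big(1+\ln(2N/m)\big).
\]
By Osgood's lemma, $m\equiv0$.
\end{proof}

\section{Structural lemmas on the characteristics}\label{struct}

In this section $T=1$, the kernel $K\in C_c^1(\R)$ satisfies \eqref{kernel}, and $u^0\in C_c^\infty$. \emph{Constants depend only on $\kappa$}, unless stated otherwise. We take
\[
U=\int_{-\infty}^xu,\qquad P=K*U,\qquad g=K*u .
\]
Then $U$ is bounded and Lipschitz, and $g$ is continuous, bounded and Lipschitz in $x$.

Characteristics are $C^1$, and $p=L'(\dot\gamma)$ satisfies the Euler--Lagrange equation $\dot p=g(\gamma,s)$. Suppose that two characteristics meet at a time $s>0$ beyond which one of them continues. Their concatenation is again a characteristic, hence $C^1$, so they coincide by ODE uniqueness. Therefore there is a leftmost characteristic $\gamma_{x,t}$ ending at $(x,t)$, and $\gamma_{x,t}(s)$ is nondecreasing in $x$. For each $t$, it is the only characteristic ending at $(x,t)$ for all but countably many $x$.

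Define
\[
F_u=|u^0|+|u(1)|+\Big(\int_0^1(u^2+g^2)\,ds\Big)^{1/2},\qquad\text{so that}\quad\nm{F_u}\le C\nm{u^0}.
\]
The substitution
\begin{equation}\label{scale}
u\mapsto \ell^{-1}u(x_0+\ell x,t),\qquad A\mapsto \ell^{-2}A(\ell\,\cdot),\qquad K\mapsto \ell K(\ell\,\cdot)
\end{equation}
preserves the equation and $\kappa$, and $F_u$ transforms like $u$. For the rest of this section we assume the normalization
\begin{equation}\label{N}
\int_{-R}^RF_u\,dx\le c_0R\quad\text{for all }R\ge1,\qquad c_0=10^{-4}/\kappa .
\end{equation}

Let $\gamma$ be a characteristic ending at $(x,t)$ with $|x|\le10$, and let $E=\int_0^t\dot\gamma^2$. Comparison with the constant path gives
\[
\frac{E}{2\kappa}\le\int_{|z-x|\le\sqrt E}F_u\,dz\le c_0(10+\sqrt E).
\]
Hence
\begin{equation}\label{displ}
\int_0^t\dot\gamma^2\le10^{-2},\qquad |\gamma(s)-\gamma(s')|\le\tfrac1{10}|s-s'|^{1/2}.
\end{equation}
We call a characteristic \emph{central} if it stays in $[-10,10]$. Those ending in $[-9,9]$ are central.

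Fix a central characteristic $\gamma$ on $[0,t]$, and set
\begin{align*}
\Psi(y,s)&=U(\gamma+y,s)-U(\gamma,s)-p\,y,\qquad v(y,s)=u(\gamma+y,s)-p,\\
Q(y,s)&=P(\gamma+y,s)-P(\gamma,s)-g(\gamma,s)\,y,\\
Q^*(r,s)&=\int_{-r}^r|g(\gamma+y,s)-g(\gamma,s)|\,dy\ \ge\ \sup_{|y|\le r}|Q(y,s)| .
\end{align*}
By \eqref{sub} and $\dot p=g(\gamma,s)$, every $H^1$ path $y$ satisfies
\begin{equation}\label{rel}
\Psi(y(b),b)-\Psi(y(a),a)\le\int_a^b\big[L(\dot\gamma+\dot y|\dot\gamma)+Q(y,s)\big]ds ,
\end{equation}
with equality if $\gamma+y$ is a characteristic. Note that $\Psi(0,s)=0$ and $\dot y^2/(2\kappa)\le L(\dot\gamma+\dot y|\dot\gamma)\le\kappa\dot y^2/2$. The equation for $U$ also gives, for almost every constant $y$,
\begin{equation}\label{defect}
\partial_s\Psi(y,s)=Q(y,s)-A(u(\gamma+y,s)|p)\le Q(y,s)-\frac{v(y,s)^2}{2\kappa}.
\end{equation}
We call an interval $J\subset(0,t)$ \emph{admissible} if ${\rm dist}(J,\{0,t\})\ge|J|$. For $0<r\le1$ we write $\lambda(r)=2+\ln(1/r)$.

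\begin{lemma}[Structural lemma on the source near a characteristic]\label{source}
If $0<r\le1$ and $J$ is admissible with $|J|\le1/\lambda(r)$, then
\[
\int_JQ^*(r,s)\,ds\le C\lambda(r)r^2 .
\]
\end{lemma}

\begin{proof}
Fix $\delta\in(0,\frac12]$. With the supremum taken over admissible $J$ with $|J|\le\delta$, put
\[
\Theta=\sup_J\ \esssup_{0<|y|\le1}\ |J|^{1/2}|y|^{\delta-1}\nm{v(y,\cdot)}_{L^2(J)} .
\]

\step1 Let $J=[a,b]$ be admissible, $\tau=|J|$, and $J'=[a-\frac\tau2,b+\frac\tau2]$. We use \eqref{rel} along two linear paths. The one from $0$ at time $a-\frac\tau2$ to $y$ at time $a$ bounds $\Psi(y,a)$. The one from $y$ at time $b$ to $0$ at time $b+\frac\tau2$ bounds $-\Psi(y,b)$. Integrating \eqref{defect} over $J$, we get
\begin{equation}\label{vbyQ}
\nm{v(y,\cdot)}^2_{L^2(J)}\le\frac{Cy^2}{\tau}+C\int_{J'}Q^*(|y|,s)\,ds .
\end{equation}
Since $g$ is Lipschitz in $x$, this shows that $\Theta<\infty$.

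\step2 We have $g(\gamma+y,s)-g(\gamma,s)=\int[K(y-z)-K(-z)]v(z,s)\,dz$. Split the integral at $|z|=2r$. The $L^2$ bound for convolution with $K$, together with \eqref{kernel}, gives
\[
Q^*(r,s)\le Cr^{1/2}\nm{v(\cdot,s)}_{L^2(-2r,2r)}+Cr\int_{|z|<2r}\frac{|v|}{|z|}\,dz+Cr^2\int_{|z|>2r}\frac{|v|}{z^2}\,dz .
\]
Let $r\le\frac12$, and integrate over an admissible $J$ with $|J|\le\delta$. By Cauchy--Schwarz,
\[
\int_J\nm{v(\cdot,s)}_{L^2(-2r,2r)}\,ds\le C\Theta r^{3/2-\delta},\qquad \int_J|v(z,s)|\,ds\le\Theta|z|^{1-\delta}\quad(|z|\le1).
\]
By \eqref{N} and \eqref{displ},
\[
\int_0^t\int_{|z|>1}\frac{|v|}{z^2}\,dz\,ds\le C\int_\R\frac{F_u}{1+x^2}\,dx+C\int_0^t|p|\,ds\le C .
\]
Therefore
\begin{equation}\label{Qbyv}
\int_JQ^*(r,s)\,ds\le\frac{C(1+\Theta)}{\delta}\,r^{2-\delta}.
\end{equation}
This extends to $\frac12<r\le1$, because $Q^*(1,s)\le2Q^*(\frac12,s)+3\int_{-1}^1|g(\gamma+y,s)|\,dy$.

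\step3 The interval $J'$ is a union of four admissible intervals of length $\tau/2$. Inserting \eqref{Qbyv} in \eqref{vbyQ} and using $\tau\le\delta$, we find $\Theta^2\le C(1+\Theta)$. So $\Theta\le C$, uniformly in $\delta$. Now take $\delta=1/\lambda(r)$ in \eqref{Qbyv}, for which $r^{-\delta}\le e$.
\end{proof}

\begin{lemma}[One-sided bound]\label{onesided}
For almost all $x<y$ in $[-2,3]$ with $y-x\le1$,
\[
|u(x,1)|\le C,\qquad u(y,1)-u(x,1)\le C(y-x)\lambda(y-x)^2 .
\]
\end{lemma}

\begin{proof}
Let $|x|\le5$ and $r\le\frac12$. Use \eqref{second} with $t=1$ and $\tau=1/\lambda(r)$. The bracket there is at most $2Q^*(r,s)$, and also at most $\int_{-7}^7|g(z,s)|\,dz$.

Let $\tau_0=\min(\tau,r^4)$. The interval $[1-\tau,1-\tau_0]$ is covered by at most $C\lambda(r)$ admissible intervals $[1-2^{-k}\tau,1-2^{-k-1}\tau]$. By Lemma \ref{source}, it contributes at most $C\lambda(r)^2r^2$. The interval $[1-\tau_0,1]$ contributes at most $\tau_0^{1/2}\int_{-7}^7F_u\le Cr^2$. So Lemma \ref{semi} applies with $\omega(r)=Cr\lambda(r)^2$. For the $L^\infty$ bound, take $h=1$ in that lemma and use $|u(1)|\le F_u$.
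\end{proof}

The next lemma is the key to \eqref{mainest}. It says that a characteristic which continues to a later time controls the past of all its neighbors.

\begin{lemma}[Structural lemma on backward spreading]\label{spread}
There are $\alpha_0\in(0,\frac12]$ and $\Lambda>0$, depending only on $\kappa$, such that $\alpha(s)=\alpha_0e^{-\Lambda\sqrt s}$ has the following property. Let $0<s<t\le1$, and let $\gamma$ and $\xi$ be central characteristics on $[0,t]$ and $[0,s]$ respectively. Then $y=\xi-\gamma$ satisfies
\[
|y(\sigma)|^{\alpha(\sigma)}\le C(t-s)^{-1/2}|y(s)|^{\alpha(s)},\qquad 0\le\sigma\le s .
\]
\end{lemma}

\begin{proof}
\step1 Let $0<a<b\le s$ and $\tau=b-a$, and suppose that $b'=a+M\tau\le t$, where $M=16\kappa^2$. Let $d>0$ satisfy $d\ge|y(b)|$, and put $D=\max\{d,\max_{[a,b]}|y|\}$.

We use \eqref{rel} three times. The first time is along $y$ on $[a,b]$, where it is an equality. The second is along the linear path from $0$ at time $a$ to $y(b)$ at time $b$. The third is along the linear path from $y(a)$ at time $a$ to $0$ at time $b'$. Together they give
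\[
\frac1{2\kappa}\int_a^b\dot y^2\le\frac{\kappa d^2}{2\tau}+\frac{\kappa D^2}{2M\tau}+3\int_a^{b'}Q^*(D,\cdot).
\]
Suppose that
\begin{equation}\label{small}
6\kappa\tau\int_a^{b'}Q^*(D,\cdot)\le\frac{D^2}{16}.
\end{equation}
Then $\tau\int_a^b\dot y^2\le\kappa^2d^2+D^2/8$. So $D\le(1+\kappa)d+D/2$, and $D\le4\kappa d$.

\step2 If $y(s)=0$ then $y\equiv0$. Suppose that $d_0=|y(s)|\in(0,\frac14]$, and let $\lambda=\lambda(d_0)$. We move backward from $s$ in steps, carrying a bound $d\ge d_0$ for $|y|$. As long as $d\le\frac14$, \eqref{displ} gives $d_0\le D\le\frac12$, so that $\lambda(D)\le\lambda$. Let $c>0$ be small, depending on $\kappa$. At the current time $b$ there are two cases.

\emph{Case $b>c\min\{\lambda^{-2},t-b\}$.} Take $\tau=c\min\{\lambda^{-1},b,t-b\}$. Then $[a,b']$ is admissible and has length at most $1/\lambda$. By Lemma \ref{source}, the left side of \eqref{small} is at most $C\tau\lambda D^2\le CcD^2$. So \eqref{small} holds. We replace $b$ by $a$ and $d$ by $4\kappa d$.

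\emph{Case $b\le c\min\{\lambda^{-2},t-b\}$.} If $b>d_0^2$, take $a=d_0^2$. Then $[a,b']$ is covered by at most $C\lambda$ admissible intervals $[2^ka,2^{k+1}a]$, each of length at most $1/\lambda$. The left side of \eqref{small} is at most $Cb\lambda^2D^2\le CcD^2$, so \eqref{small} holds again. On $[0,\min(b,d_0^2)]$, $y$ varies by at most $d_0$, by \eqref{displ}. Thus $|y|\le5\kappa d$ on $[0,b]$, and we stop.

We count the steps of the first kind that start in $(\sigma,s]$.
\begin{itemize}
\item At most $1+\lambda(s-\sigma)/c$ of them have $\tau=c/\lambda$.
\item A step with $\tau=c(t-b)$ multiplies $t-b$ by $1+c$. There are at most $1+C\ln\frac1{t-s}$ of these.
\item A step with $\tau=cb$ has either $c(t-b)<b\le t-b$ or $b>c\lambda^{-2}$. The first alternative occurs at most $C$ times. In the second, $\sqrt b$ decreases by at least $c^{3/2}/(2\lambda)$.
\end{itemize}
The total is at most $n=C\big(1+\ln\frac1{t-s}+\lambda(\sqrt s-\sqrt\sigma)\big)$, and $|y(\sigma)|\le C(4\kappa)^nd_0$. This remains true if $d$ exceeds $\frac14$ on the way, because $|y|\le20$ throughout. Hence, for some $C_1\ge1$,
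\begin{equation}\label{loss}
|y(\sigma)|\le C(t-s)^{-C_1}|y(s)|^{1-C_1(\sqrt s-\sqrt\sigma)} .
\end{equation}
This is trivial when $\frac14<|y(s)|\le20$.

\step3 Let $\Lambda=2C_1$, and recall that $1-z\ge e^{-2z}$ on $[0,\frac12]$. If $\sqrt s-\sqrt\sigma\le1/\Lambda$, then \eqref{loss} gives
\[
|y(\sigma)|^{\alpha(\sigma)}\le C(t-s)^{-C_1\alpha_0}|y(s)|^{\alpha(s)} .
\]
For general $\sigma$, apply this at most $n_0=\lceil\Lambda\rceil$ times. The distance to $t$ only increases from one application to the next. It suffices to choose $\alpha_0=1/(2C_1n_0)$.
\end{proof}

\section{Proof of the main theorem (Theorem \ref{main})}\label{proofmain}

We first prove \eqref{mainest} at time $1$ for a regular kernel, with a constant independent of the regularization.

\begin{proposition}[Main proposition -- stability for regular kernels]\label{mainprop}
Let $K\in C_c^1(\R)$ satisfy \eqref{kernel}, and let $u^0,v^0\in C_c^\infty(\R)$. Then \eqref{mainest} holds at $t=1$, with $C$ depending only on $\kappa$.
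\end{proposition}

\begin{proof}
\step1 Assume $w^0=v^0-u^0\ne0$, and put $W^0=\int_{-\infty}^xw^0$. For $\theta\in[0,1]$, let $u^\theta$ be the solution with datum $u^0+\theta w^0$. Fix $\theta$, and let $\gamma_{x,t}$ be the leftmost characteristics of $u^\theta$. Define
\[
W_0(x,t)=W^0(\gamma_{x,t}(0)),\qquad W_{n+1}(x,t)=\int_0^t(K*W_n(s))(\gamma_{x,t}(s))\,ds,\qquad W=\sum_{n\ge0}W_n .
\]
These functions are Borel, since $\gamma_{x,t}(s)$ is lower semicontinuous in $(x,t)$. The series converges uniformly because $K\in L^1$. The following lemma is proved in the appendix.

\begin{lemma}[Linearization]\label{lin}
For $\phi\in C_c^\infty(\R)$, the map $\theta\mapsto\int\phi\,u^\theta(1)\,dx$ is Lipschitz, with derivative $-\int\phi'\,W(1)\,dx$.
\end{lemma}

\step2 We choose a local unit of length. Let $F=F_u+F_v+F_{u^\theta}$ and $c_1=10^{-5}c_0$, and define
\[
\ell(x)=\inf\Big\{r>0:\ \int_{x-R}^{x+R}F\le c_1rR\ \text{ for all }R\ge r\Big\}.
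\]
The infimum is finite, positive and attained. If $r$ is in this set for $x$, then $r+|x-x'|$ is in the set for $x'$. So $\ell$ is $1$-Lipschitz. Also $\ell\le2c_1^{-1}\mathcal MF$, where $\mathcal M$ is the Hardy--Littlewood maximal operator.

Partition $\R$ into intervals $I_j=[x_j,x_{j+1}]$ with $\int_{I_j}dx/\ell=10^{-2}$. On each of them $\ln\ell$ varies by at most $10^{-2}$, and $99\le\ell/|I_j|\le102$. By the maximal theorem,
\begin{equation}\label{cubes}
\sum_j|I_j|^3\le C\nm{\ell}^2\le C\big(\nm{u^0}+\nm{v^0}\big)^2 .
\end{equation}
By the \emph{$j$-th frame} we mean the rescaling \eqref{scale} with origin $x_j$ and unit $|I_j|$. In this frame $I_j=[0,1]$, and $u$, $v$ and $u^\theta$ all satisfy \eqref{N}. The interval $[-10,10]$ is covered by the $I_k$ with $|k-j|\le20$, whose lengths are comparable to $1$.

For a function $Z$ on $\R$ and $0<t\le1$, define
\begin{gather*}
d_{t,j}(x,y)=\max_{0\le\sigma\le t}\Big(\frac{|\gamma_{y,t}(\sigma)-\gamma_{x,t}(\sigma)|}{|I_j|}\Big)^{\alpha(\sigma)},\\
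[Z]_{t,j}=\sup_{x\ne y\in I_j}\frac{|Z(y)-Z(x)|}{|I_j|\,d_{t,j}(x,y)},\qquad \nm{Z}_t^2=\sum_j|I_j|\,[Z]_{t,j}^2 .
\end{gather*}
By \eqref{displ}, $d_{t,j}\le2$ on $I_j\times I_j$. In the $j$-th frame we replace $Z$ by $|I_j|^{-1}Z(x_j+|I_j|\,\cdot)$. This leaves $[Z]_{t,j}$ unchanged and commutes with convolution by the correspondingly rescaled kernel.

\step3 Write $Z\circ\gamma(s)$ for the function $x\mapsto Z(\gamma_{x,t}(s))$. We claim that for bounded measurable $Z$,
\begin{align}
\nm{Z\circ\gamma(s)}_t&\le C\nm{Z'}&&(0\le s\le t,\ Z\in H^1_{\rm loc}),\label{op1}\\
\nm{(K*Z)\circ\gamma(s)}_t&\le C(t-s)^{-1/2}\nm{Z}_s&&(0<s<t).\label{op2}
\end{align}
Work in the $j$-th frame. For $x<y$ in $[0,1]$, let $z_1=\gamma_{x,t}(s)$, $z_2=\gamma_{y,t}(s)$ and $d=z_2-z_1$. Then $z_i\in[-\frac1{10},\frac{11}{10}]$ and
\[
d^{1/2}\le2d^{\alpha(s)}\le2d_{t,j}(x,y).
\]
Since $|Z(z_2)-Z(z_1)|\le d^{1/2}\nm{Z'}_{L^2(-1,2)}$, summing over $j$ gives \eqref{op1}.

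For \eqref{op2}, let $a_k=[Z]_{s,k}$, and let $a$ be the function equal to $a_k$ on $I_k$. Thus $\nm{a}=\nm{Z}_s$, which we may assume finite. Write $Z=\bar Z+Z_1$, where $\bar Z$ is the piecewise linear interpolant of $Z$ at the points $x_k$. In the original variables,
\[
|\bar Z'|\le2a,\qquad |Z_1|\le C\ell a .
\]
Since $\nm{K*\bar Z'}\le C\nm{a}$, the contribution of $\bar Z$ is controlled by \eqref{op1}.

Return to the $j$-th frame, and put $a_j^*=\sum_{|k-j|\le20}a_k$. Let $|z-z_i|\le7$. Chaining through the endpoints of the $I_k$ and using the ordering of the characteristics, we get
\[
|Z(z)-Z(z_i)|\le Ca_j^*\max_{\sigma\le s}|\gamma_{z,s}(\sigma)-\gamma_{z_i,s}(\sigma)|^{\alpha(\sigma)} .
\]
Now $\gamma_{z_i,s}$ is the restriction of a characteristic which continues up to time $t$. So Lemma \ref{spread} gives
\[
|Z(z)-Z(z_i)|\le Ca_j^*(t-s)^{-1/2}|z-z_i|^{\alpha(s)} .
\]
The same bound holds for $\bar Z$, and hence for $Z_1$. Since $\alpha(1)\le\alpha(s)\le\frac12$, Lemma \ref{SI} yields
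\[
|K*Z_1(z_1)-K*Z_1(z_2)|\le C\big((t-s)^{-1/2}a_j^*+b_j\big)d^{\alpha(s)},\qquad b_j=\int_\R\frac{|Z_1(z)|}{1+z^2}\,dz .
\]
Clearly $\sum_j|I_j|(a_j^*)^2\le C\nm{a}^2$. Because $\ell$ is $1$-Lipschitz, in the original variables we have
\[
b_j\le Cb(x)\quad\text{for }x\in I_j,\qquad\text{where}\quad b(x)=\int_\R\frac{\ell(x')a(x')}{\ell(x')^2+(x-x')^2}\,dx' .
\]
For $\psi\ge0$, Fubini's theorem gives $\int b\psi\le C\int a\,\mathcal M\psi\le C\nm{a}\nm{\psi}$. So $\sum_j|I_j|b_j^2\le C\nm{b}^2\le C\nm{a}^2$, and \eqref{op2} follows.

\step4 The seminorm $\nm{\cdot}_t$ is a supremum of finite linear combinations of point values, so it obeys Minkowski's integral inequality. By \eqref{op1}, \eqref{op2} and induction,
\[
\nm{W_n(t)}_t\le\frac{C^{n+1}t^{n/2}}{\Gamma(1+n/2)}\nm{w^0}.
\]
Summing over $n$ gives the linear estimate
\begin{equation}\label{linear}
\nm{W(1)}_1\le C\nm{w^0}.
\end{equation}

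For a function $f$ on an interval $I$, let $V_\nu(f;I)$ be the supremum of $(\sum_i|f(y_{i+1})-f(y_i)|^\nu)^{1/\nu}$ over all partitions of $I$. In the $j$-th frame, let $x<y$ be in $[0,1]$ and put $\Delta=\gamma_{y,1}-\gamma_{x,1}\ge0$. By \eqref{displ}, $(\max\Delta)^3\le C\int_0^1\Delta$. So with $\nu=3/\alpha(1)$,
\[
d_{1,j}(x,y)^\nu\le C\int_0^1(\gamma_{y,1}-\gamma_{x,1})\,d\sigma .
\]
The right side telescopes along a partition. In the original variables this gives
\begin{equation}\label{VW}
V_\nu(W(1);I_j)\le C|I_j|\,[W(1)]_{1,j}.
\end{equation}

\step5 Fix $1<\beta'<\beta<\nu/(\nu-1)$. Suppose that $f$ satisfies $|f|\le C$ on $[0,1]$ and $f(y)-f(x)\le C(y-x)^{1/\beta'}$ for $x<y$. We claim that $V_\beta(f;[0,1])\le C$.

Take any partition, and let $\epsilon>0$. At most $C\epsilon^{-\beta'}$ increments exceed $\epsilon$. Suppose that $n\ge1$ increments are below $-\epsilon$. Applying the one-sided bound on the at most $n+1$ complementary intervals gives $n\epsilon\le C+C(n+1)^{1-1/\beta'}$. So $n\le C\epsilon^{-\beta'}$ as well. Summing over dyadic $\epsilon$ proves the claim.

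Let $w=v(1)-u(1)$ and $\phi=\chi\cdot(\zeta_\epsilon*w)$. Here $\chi\in C_c^\infty$ takes values in $[0,1]$ and has total variation at most $2$, and $\zeta_\epsilon\ge0$ is a mollifier supported in $[-\epsilon,\epsilon]$. Take $\epsilon$ so small that $\epsilon\le|I_j|$ whenever $I_j$ meets the support of $\chi$. This can be done independently of $\theta$, since $\ell$ is bounded below by the positive continuous function obtained from $F_u+F_v$ alone.

By Lemma \ref{onesided}, the claim applies in the $j$-th frame to the mollifications of $u(1)$ and $v(1)$. Hence
\[
\sup_{I_j}|\phi|+V_\beta(\phi;I_j)\le C|I_j| .
\]
Young's inequality \cite{Yo} states that if $\phi$ is continuous and $1/\beta+1/\nu>1$, then the Stieltjes integral of $\phi$ against $f$ exists and
\[
\Big|\int_I\phi\,df\Big|\le C_{\beta,\nu}\Big(\sup_I|\phi|+V_\beta(\phi;I)\Big)V_\nu(f;I),
\]
provided the right side is finite. Integrating by parts and using \eqref{VW}, Cauchy--Schwarz, \eqref{cubes} and \eqref{linear}, we obtain
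\[
\Big|\int\phi'\,W(1)\,dx\Big|\le\sum_j\Big|\int_{I_j}\phi\,dW(1)\Big|\le C\sum_j|I_j|^2[W(1)]_{1,j}\le C\big(\nm{u^0}+\nm{v^0}\big)\nm{w^0}.
\]
This holds for every $\theta$. By Lemma \ref{lin}, $\int\phi w\,dx$ obeys the same bound. Let $\epsilon\to0$, and then $\chi\uparrow1$.
\end{proof}

\subsection{Proof of the main theorem: general data and kernels}

Part (i) is Lemma \ref{exun}. Fix $t\in(0,T]$. The substitution
\[
u\mapsto t\,u(x,ts),\qquad A\mapsto t^2A(\cdot/t),\qquad K\mapsto tK
\]
sends time $t$ to time $1$, and replaces $\kappa$ by at most $\kappa\max(1,T)$. It leaves \eqref{mainest} invariant. So Proposition \ref{mainprop} gives \eqref{mainest} for the approximations of Lemma \ref{exun}, uniformly in $n$. Weak lower semicontinuity gives (ii).

After the same substitution, the approximations satisfy $\nm{F_{u_n}}\le Ct\nm{u^0}$ for large $n$ (we may assume $u^0\ne0$). Take the unit of length $\ell=C(t\nm{u^0})^{2/3}$ in \eqref{scale}, with $C$ large. By Cauchy--Schwarz, \eqref{N} then holds for every choice of origin. Lemma \ref{onesided} gives \eqref{oleinik} for $y-x\le\ell$, and the general case follows by subdivision. Convergence almost everywhere gives (iii).

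\subsection{Proof of the main theorem: optimality}

Let $u$ be a solution to Burgers--Hilbert of the form \eqref{BZform}, with $\bar h(0)=0$, $\bar w(0)$ compactly supported and $\bar w(0-,0)>\bar w(0+,0)>0$. It is an entropy solution, and by (i) it extends to $[0,T]$. The shock has positive speed for small times. Fix a small $t>0$ with $\bar h(t)>0$.

For $\mu>1$, the function $v_\mu(x,s)=\mu u(x/\mu,s)$ is also an entropy solution. Since $u^0\in H^1(\R\setminus\{0\})$ has compact support, $\nm{v_\mu^0-u^0}\le C(\mu-1)$ for $\mu$ near $1$. At time $t$ the two shocks are at $\bar h(t)$ and $\mu\bar h(t)$. Between them, $v_\mu-u$ is at least half the jump of $u(t)$ when $\mu$ is near $1$. Hence
\[
\nm{v_\mu(t)-u(t)}^2\ge c(\mu-1)\ge c'\nm{v_\mu^0-u^0}.
\]
This completes the proof of Theorem \ref{main}. \qed

\section{Proof of stability up to a shift (Theorem \ref{shift})}\label{proofshift}

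We follow the scheme of \cite{KV}. The new ingredient is a weight near the shock, whose derivative absorbs the singularity of $\partial_x\bar u$. Weighted relative entropies are familiar from the $a$-contraction method \cite{KaV}.

\step1 Translation invariance forces $G(0)=0$. By Lemma \ref{reg} and Gronwall's inequality, $\nm{u(t)}\le C$. The same lemma shows that $u$ is entropic for $u^2/2$, so we take $\eta(u)=u^2/2$. Its $L^2$ bound and weak continuity give $u(t)\to u^0$ strongly as $t\to0$. By \eqref{rough}, $u(t)$ has one-sided limits at every point when $t>0$, and it only jumps downward. So the strong trace property of \cite{KV} holds automatically.

Let $\sigma(a,b)=(A(a)-A(b))/(a-b)$, with $\sigma(a,a)=A'(a)$. We use two results from \cite{KV}.
\begin{itemize}
\item \cite[Lemma 4.2]{KV}: there is a Lipschitz curve $h$ with $h(0)=\bar h(0)$ and $\dot h=\sigma(u_+,u_-)$ almost everywhere, where $u_\pm=u(h(t)\pm,t)$.
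\item \cite[Lemma 3.1]{KV}: for states in a bounded set with $u_-\ge u_+$ and $\bar u_--\bar u_+\ge\delta$,
\[
\mathcal D:=q(u_+;\bar u_+)-q(u_-;\bar u_-)-\sigma(u_+,u_-)\big(\eta(u_+|\bar u_+)-\eta(u_-|\bar u_-)\big)\le-c_2\Delta^2,
\]
where $\Delta=|u_+-\bar u_+|+|u_--\bar u_-|$, and $c_2>0$ depends on $A$, the bounded set and $\delta$.
\end{itemize}
The dependence of $c_2$ on $A$ is only through $\kappa$, because the formula for $\mathcal D$ in \cite[Lemma 2.3]{KV} gives $-\mathcal D\ge(2\kappa)^{-1}\int|z-u_+||z-u_-|\,dz$, the integral being over the symmetric difference of $(u_+,u_-)$ and $(\bar u_+,\bar u_-)$.

Take $\bar u_\pm=\bar u(\bar h(t)\pm,t)$. By the Rankine--Hugoniot relation, the derivative of $\bar h$ is $\sigma(\bar u_+,\bar u_-)$. So $|\dot X|\le\kappa\Delta$.

\step2 Put $v(x,t)=\bar u(x+X(t),t)$, $e=\eta(u|v)$ and $y=x-h(t)$. On each side of the curve $h$, the function $v$ is $H^1$ in space and time and solves $v_t+A(v)_x=\dot Xv_x+G(v)$. So, away from the curve,
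\[
e_t+q(u;v)_x\le\mathcal R:=-v_xA(u|v)-\dot Xv_x(u-v)+(u-v)(G(u)-G(v)).
\]
Define the weight
\[
a=1+\mu\min(|y|,ct)^{1/2},\qquad \mu=16\kappa^2B/\delta,
\]
where $c>0$ will be small. In particular $1\le a\le2$, and $a=1$ on the curve.

Test with $a$ times cutoffs on each side of the curve, as in \cite[Lemma 2.2]{KV}. This is allowed because the gradient of $a$ is integrable on bounded sets and $u,v$ are bounded. For $E(t)=\int ae\,dx$ and almost every $t$, we get
\begin{equation}\label{weighted}
E(t)\le E(0)+\int_0^t\Big[\mathcal D+\int_\R\Big((a_t+\dot ha_x)e+a_x\big(q(u;v)-\dot he\big)+a\mathcal R\Big)dx\Big]ds .
\end{equation}
At time $t$ we have $0\le a_t+\dot ha_x\le Ct^{-1/2}$. The last two terms of $a\mathcal R$ contribute at most $\frac{c_2}{4}\Delta^2+CE$. Since $0\le A(u|v)\le\kappa e$, its first term is at most $2\kappa B(1+|y|^{-1/2})e$. Where $|y|\ge ct$ this is at most $C(ct)^{-1/2}e$, and $a_x=0$ there. It remains to bound
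\[
\mathcal I=\int_{|y|<ct}|y|^{-1/2}\Big(\frac\mu2\,{\rm sgn}(y)\big(q(u;v)-\dot he\big)+2\kappa Be\Big)dx .
\]

\step3 Let $\epsilon_1=\delta/(16\kappa^2)$. There are two cases.

\emph{Case $\Delta>\epsilon_1$.} The solutions are bounded, so $\mathcal I\le C\sqrt c$ with $C$ independent of $c$. For $c$ small, $\mathcal I\le\frac{c_2}2\epsilon_1^2\le\frac{c_2}2\Delta^2$.

\emph{Case $\Delta\le\epsilon_1$.} The flux $q(u;v)=\int_v^u(z-v)A'(z)\,dz$ is $e$ times an average of $A'$ between $u$ and $v$. For $0<y<ct$, \eqref{rough} and the $H^1$ bound on $\bar u$ give
\[
\max(u,v)\le\bar u_++\epsilon_1+Cc^{1/4}.
\]
Also $\dot h\ge\sigma(\bar u_+,\bar u_-)-\kappa\epsilon_1\ge A'(\bar u_+)+\delta/(2\kappa)-\kappa\epsilon_1$. So for $c$ small, $q(u;v)-\dot he\le-\delta e/(4\kappa)$. Symmetrically, for $-ct<y<0$ we have $\min(u,v)\ge\bar u_--\epsilon_1-Cc^{1/4}$, and $q(u;v)-\dot he\ge\delta e/(4\kappa)$. By the choice of $\mu$, $\mathcal I\le0$.

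With $c$ now fixed, \eqref{weighted} becomes
\[
E(t)+\frac{c_2}{4\kappa^2}\int_0^t\dot X^2\,ds\le E(0)+C\int_0^t(1+s^{-1/2})E(s)\,ds .
\]
Gronwall's inequality proves the theorem for almost every $t$. Weak lower semicontinuity extends it to every $t$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{SI}}

The difference to be estimated equals
\[
\int\big[K(z_1-z)-K(z_2-z)\big]\big(Z(z)-Z(z_1)\big)\,dz .
\]
For $|z-z_1|>2d$, the bracket is at most $4\kappa d/|z-z_1|^2$ in absolute value. For $|z-z_1|\le2d$ we treat the two kernels separately. The first contributes at most $2\kappa\int_0^{2d}\omega(r)\,dr/r$.

In the second, write $Z(z)-Z(z_1)=(Z(z)-Z(z_2))+(Z(z_2)-Z(z_1))$. The first difference contributes at most $2\kappa\int_0^{3d}\omega(r)\,dr/r$. Since $K$ is odd,
\[
\Big|\int_{|z-z_1|\le2d}K(z_2-z)\,dz\Big|\le\kappa\ln3 .
\]
So the second difference contributes at most $\kappa\,\omega(d)\ln3\le\kappa\int_d^{3d}\omega(r)\,dr/r$. \qed

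\subsection{Proof of Lemma \ref{lin}}

Let $U^\theta=\int_{-\infty}^xu^\theta$ and $Z^h=(U^{\theta+h}-U^\theta)/h$. By \eqref{compare}, $Z^h(x,t)$ lies between the values of
\[
W^0(\gamma(0))+\int_0^t(K*Z^h(s))(\gamma(s))\,ds
\]
on the leftmost characteristics of $u^\theta$ and of $u^{\theta+h}$ ending at $(x,t)$. By Gronwall's inequality, $|Z^h|\le e^{\nm{K}_{L^1}}\nm{W^0}_{L^\infty}$. This gives the Lipschitz property. It also shows that $K*Z^h$ is Lipschitz in $x$, uniformly in $h$.

Take any sequence $h\to0$. If $u^\theta$ has only one characteristic ending at $(x,t)$, then those of $u^{\theta+h}$ converge to it uniformly, by compactness and lower semicontinuity of the action. For each $t$, this covers all but countably many $x$. Moreover, by construction,
\[
W(x,t)=W^0(\gamma_{x,t}(0))+\int_0^t(K*W(s))(\gamma_{x,t}(s))\,ds .
\]
Let $m(t)=\esssup_x\limsup_{h}|Z^h-W|(x,t)$. Fatou's lemma gives $m(t)\le\nm{K}_{L^1}\int_0^tm(s)\,ds$, so $m\equiv0$. Since $\int\phi\,u^\theta(1)\,dx=-\int\phi'\,U^\theta(1)\,dx$, dominated convergence completes the proof. \qed

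\end{document}
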